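# A family of stable non-Fermi liquid fixed points in the single band Kondo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single band of electrons with spin $S_c\ge 3/2$ can overscreen an impurity spin $S_I$. For $S_I\ge1$ the resulting fusion fixed point is unstable to rotationally invariant multipolar exchange. We find the stable fixed points that replace it. In an expansion controlled by large $S_c$, every $S_I\ge1$ has a stable non-Fermi liquid fixed point that is not obtained by absorbing the impurity into a current algebra. For $S_I=3/2$ there are exactly three, and the leading coefficients of their exponents are irrational. For large $S_I$ there are at least $(2-o(1))S_I$, and we obtain their residual entropies and susceptibility exponents. For $S_c=3/2$, conformal field theory gives the endpoints exactly for all $S_I\le5$. This solves a fixed point found numerically by Koga, Zaránd and Cox, and shows that the fusion fixed point is a first order transition for $3/2\le S_I\le7/2$.

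## I. Introduction

The anomalous low temperature properties of Ce and U alloys have motivated a long search for impurity models with non-Fermi liquid ground states. A fixed point can govern such a ground state only if it survives the perturbations that symmetry allows. For ions with large angular momentum these include multipolar exchange.

Kim, Oliveira and Cox [1] showed that one band with $S_c=3/2$ overscreens a spin $S_I=1/2$. Their numerical renormalization group (NRG) spectrum agrees with the Affleck–Ludwig fusion rule [2] for $SU(2)_{10}$. Sengupta and Kim [3] and Fabrizio and Zaránd [4] treated Heisenberg exchange for general spins. They mapped the spin sector onto the multichannel model with

$$k=\tfrac23S_c(S_c+1)(2S_c+1) \tag{1}$$

channels. We call the resulting fixed point the *fusion point*.

Sengupta and Kim also noticed a relevant, rotationally invariant operator for $S_I>1/2$. They left open whether a symmetry excludes it, and where it leads. To our knowledge, later work on this question concerns $S_c=3/2$. For $S_I=1$, Koga, Zaránd and Cox [5] found a stable fixed point by scaling and NRG, but no conformal solution. For $S_I=3/2$, Hattori [6] solved an $SO(5)$ symmetric fixed point seen in earlier NRG work [7]. Related multipolar models with crystal symmetry are studied in Ref. [8].

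In this paper we address the question for every $S_I$ at large $S_c$, and exactly for $S_c=3/2$. The main result is that a single band, with only spin and charge conservation, supports a number of stable non-Fermi liquid fixed points that grows at least linearly with $S_I$.

Section II develops the expansion in $1/S_c$ at fixed $S_I$. The statements made there about the leading order scaling equations are proved, and their application to the model is perturbative. Section III gives the conformal analysis, which uses the fusion hypothesis as in Refs. [1–4]. Section IV concludes.

## II. Renormalization group at large conduction spin

We write $S=S_I$, $N=2S+1$, $\tau={\rm tr}\,S_z^2=NS(S+1)/3$ and $\kappa=k/2$.

### A. The conduction electrons with spin $S_c$

#### 1. Model and symmetries

Let $\vec s$ be the spin $S_c$ matrices. Extend them to a basis of traceless Hermitian multipoles $t_A$, where $A=(\ell,\mu)$ labels rank and component, with

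$${\rm tr}\,t_At_B=\kappa\,\delta_{AB},\qquad [t_A,t_B]=if_{ABC}t_C .$$

Repeated labels $A,B,C$ are summed. For a linear band with density of states $\varrho$, the Hamiltonian is

$$H=H_{cb}+\frac1{\varrho\kappa}X_AJ_A(0),\qquad J_A=\psi^\dagger t_A\psi , \tag{2}$$

where the $X_A$ act on the impurity. Rotational invariance requires $X_{\ell\mu}=c_\ell T_{\ell\mu}$. Here the $T_{\ell\mu}$ are Hermitian impurity multipoles with ${\rm tr}\,T_AT_B=\delta_{AB}$, and $1\le\ell\le2S$. Heisenberg exchange is the term $\ell=1$.

The only other nontrivial neutral spin singlet of dimension at most one is potential scattering. It commutes with the $J_A$ and is exactly marginal. We call a fixed point *stable* if all other neutral singlet perturbations are irrelevant.

#### 2. Scaling equations

The currents obey $J_A(z)J_B(0)\sim\kappa\delta_{AB}/z^2+if_{ABC}J_C(0)/z$. At fixed ranks, $f_{ABC}$ has a finite limit as $S_c\to\infty$ [9]:

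$$f_{ABC}\to3\langle\{e_A,e_B\}e_C\rangle . \tag{3}$$

The angular brackets denote the average over the unit sphere. The $e_A(\vec n)$ are real spherical harmonics with $3\langle e_Ae_B\rangle=\delta_{AB}$, and the Poisson bracket is $\{n_a,n_b\}=\epsilon_{abc}n_c$. Equation (3) follows from $t_A\simeq S_c\,e_A(\vec s/S_c)$.

Any finite order of perturbation theory involves only bounded ranks. Every connected current correlator is therefore $O(\kappa)$. A contribution to the beta function with $n$ vertices and $p$ closed electron loops is then of order $\kappa^{p-n}$, and $n\ge2p+1$. The leading terms have $(n,p)=(2,0)$ and $(3,1)$. All others are smaller by at least $1/\kappa$. Fabrizio and Zaránd [4] used large $S_c$ in this way for Heisenberg exchange.

The two leading terms form the standard scaling equation for matrix couplings [10,11]. With bandwidth $D$ and $t=\kappa^{-1}\ln(D_0/D)$,

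$$\frac{dX_C}{dt}=-\frac i2f_{ABC}[X_A,X_B]-\frac12[X_A,[X_A,X_C]] . \tag{4}$$

For $X_a=\kappa\lambda S_a$ this is the familiar $d\lambda/d\ln(D_0/D)=\lambda^2-k\lambda^3/2$. Equation (4) is the gradient descent of

$$\mathcal U={\rm tr}\Big\{-\tfrac18[X_A,X_B]^2+\tfrac i6f_{ABC}X_A[X_B,X_C]\Big\}. \tag{5}$$

By the implicit function theorem, a nondegenerate critical point of $\mathcal U$ persists in the expansion for all sufficiently large $S_c$, with the same number of relevant directions.

#### 3. Irreducible tensor operators and reduction to a chain

Define the matrix function $X(\vec n)=X_Ae_A(\vec n)$. By rotational covariance it is determined by $\phi=X(\hat z)$, a traceless diagonal matrix with entries $\phi_m$, $-S\le m\le S$. At large $S_c$, $\phi_m$ is proportional to the coupling in the channel of total angular momentum $S_c+m$.

Regard $\phi$ as a vector on a chain of $N$ sites. On the bonds $-S\le m\le S-1$ put

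$$u_m=(\nabla\phi)_m=\phi_{m+1}-\phi_m,\qquad w_m=(S-m)(S+m+1).$$

The transpose of $\nabla$ is $(\nabla^Tv)_m=v_{m-1}-v_m$, with $v=0$ off the chain. The unit vectors $p_\ell=T_{\ell0}$ satisfy the Casimir equation

$$\nabla^Tw\nabla p_\ell=\ell(\ell+1)p_\ell . \tag{6}$$

We write $\phi=\sum_{\ell\ge1}a_\ell p_\ell$, so that $a_\ell=c_\ell\sqrt{(2\ell+1)/3}$.

By Eq. (3), the first term of Eq. (4) contributes $-i[\partial_xX,\partial_yX]$ at the pole. There $\partial_xX=-i[S_y,\phi]$ and $\partial_yX=i[S_x,\phi]$. With $Y=[\phi,S_+]$, this contribution is $\frac12[Y,Y^\dagger]=\frac12\nabla^T(wu^2)$.

For the second term, consider the covariant map

$$O\mapsto \frac N{2\ell+1}\sum_\mu T_{\ell\mu}OT_{\ell\mu}.$$

On diagonal matrices it acts as the symmetric stochastic matrix

$$\Pi_\ell(m,m')=\langle S,m';\ell,m-m'|S,m\rangle^2 .$$

Its eigenvalue on $p_{\ell'}$ is a $6j$ symbol [12],

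$$\rho_{\ell\ell'}=(-1)^{2S+\ell+\ell'}N\begin{Bmatrix}S&S&\ell\\S&S&\ell'\end{Bmatrix},\qquad|\rho_{\ell\ell'}|\le1 . \tag{7}$$

Since $\sum_\mu T_{\ell\mu}^2=(2\ell+1)/N$, the operator $[X_A,[X_A,\cdot\,]]$ acts on rank $\ell$ as $6\gamma_\ell/N$, where

$$\gamma_\ell=\sum_{\ell'}(1-\rho_{\ell\ell'})a_{\ell'}^2=\frac12\sum_{m,m'}\Pi_\ell(m,m')(\phi_m-\phi_{m'})^2 . \tag{8}$$

The flow becomes $d\phi/dt=-\frac13\partial\mathcal U/\partial\phi$, with

$$\mathcal U=\frac9{4N}G(\phi)-\frac12\sum_mw_mu_m^3,\qquad G=\sum_{\ell,\ell'}(1-\rho_{\ell\ell'})a_\ell^2a_{\ell'}^2 . \tag{9}$$

Three quantities characterize a fixed point at leading order.

- The impurity spin is renormalized by the double commutator in Eq. (4). Its dimension $\Delta$ gives the local susceptibility $\chi\sim T^{2\Delta-1}$.
- The boundary entropy is the potential for the flow [2,13]. This gives $\ln(g/N)=8\pi^2\mathcal U/(Nk^2)$.
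- A Hessian eigenvalue $h$ of $\mathcal U$ gives an operator of dimension $1+2h/3k$. If the leading irrelevant operator has dimension $1+\omega$, then $C/T\sim T^{2\omega-1}$.

Using Eq. (6), $1-\rho_{1\ell}=\ell(\ell+1)/2S(S+1)$, and the homogeneity of the two terms in Eq. (9), we obtain

$$\Delta=\frac1{k\tau}\sum_mw_mu_m^2,\qquad\ln\frac Ng=\frac{\pi^2}{Nk^2}\sum_mw_mu_m^3 . \tag{10}$$

The fusion point is $\phi=S_z$. There Eq. (10) gives $2/k$ and $2\pi^2S(S+1)/3k^2$. These agree with the exact values $\Delta=2/(k+2)$ and $g=\sin\frac{N\pi}{k+2}/\sin\frac\pi{k+2}$.

### B. Renormalization group results

#### 1. Arbitrary impurity spin

*(i) The dipolar coupling is fixed.* Let $xS_z$ be the rank one part of $\phi$. Projecting the flow onto $S_z$ gives

$$\frac{dx}{dt}=\frac{1-x}{2\tau}\sum_mw_mu_m^2 .$$

Hence $x=1$ at every nonzero fixed point. This is the affine invariant subspace of Ref. [11].

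*(ii) The fusion point has $2S-1$ relevant directions.* For $\ell\ge2$, the quartic and cubic terms give $h=\frac32\ell(\ell+1)-3\ell(\ell+1)<0$.

*(iii) Every $S\ge1$ has a different, stable fixed point.* All terms of $G$ are nonnegative. Moreover $\rho_{\ell\ell}<1$, because $S_+^\ell$ and $S_-^\ell$ do not commute. Thus $\mathcal U$ grows at infinity and attains its minimum. The minimum is negative, and by (ii) it is not the fusion point. The exact flow is also a gradient flow [13], so a local minimum remains nearby at large finite $S_c$.

*(iv) No other nonzero fixed point arises by completing a square.* Let $\ell\ge2$ be the highest rank present. The identity

$$[s_+^\ell,[s_-,s_+^\ell]]=2\ell^2s_+^{2\ell-1}$$

shows that, for $S_c\ge2S$, commutators of the coupled currents produce an uncoupled rank. So there is no closed algebra of these currents into which the impurity could be absorbed.

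#### 2. Impurity spins 1 and 3/2

For $S=1$ put $\phi=xS_z+y(1,-2,1)/\sqrt3$. Equation (9) gives

$$\mathcal U/\tau=\tfrac34x^4-x^3+(\tfrac92x^2-9x)y^2+\tfrac{27}{20}y^4 .$$

The minima are $x=1$, $y^2=5/3$. They have $\Delta=\omega=12/k$ and $\ln(3/g)=64\pi^2/3k^2$. With $x=5j_D$ and $y=10j_Q$, the flow coincides with the equations that Ref. [5] derived at $S_c=3/2$. Here the same equations come with a small parameter.

For $S=3/2$ put

$$\phi=xS_z+\tfrac{\sqrt5}2\,y\,(1,-1,-1,1)+\tfrac12\,z\,(-1,3,-3,1).$$

We have $w=(3,4,3)$, and

$$(\rho_{11},\rho_{12},\rho_{13},\rho_{22},\rho_{23},\rho_{33})=(\tfrac{11}{15},\tfrac15,-\tfrac35,-\tfrac35,\tfrac15,-\tfrac1{35}).$$

At $x=1$,

$$\mathcal U/\tau=-\tfrac14-\tfrac92y^2-9z^2-18y^2z+6z^3+\tfrac92y^4+\tfrac92y^2z^2+\tfrac{81}{28}z^4 . \tag{11}$$

The critical points with $y=0$ have $z=0$ or $z=(-7\pm5\sqrt7)/9$. Those with $y\ne0$ satisfy

$$2y^2=1+4z-z^2,\qquad11z^3+70z^2-77z-14=0 . \tag{12}$$

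The root $z\simeq-7.30$ gives $y^2<0$. This leaves the seven points of Table I. Their stability follows from the Hessian of Eq. (11), since the $x$ direction decouples and is irrelevant.

**Table I.** All nonzero fixed points for $S_I=3/2$ at large $S_c$. The entropy deficit $\ln(4/g)$ is in units of $5\pi^2/2k^2$. The first row is the fusion point.

| $y$ | $z$ | relevant directions | $k\Delta$ | entropy deficit | $k\omega$ |
|---|---|---|---|---|---|
| 0 | 0 | 2 | 2 | 1 | |
| ±0.411 | −0.159 | 1 | 3.32 | 2.52 | |
| 0 | 0.692 | 1 | 7.75 | 7.63 | |
| ±1.446 | 1.094 | 0 | 28.9 | 74.7 | 28.9 |
| 0 | −2.248 | 0 | 62.6 | 160.1 | 51.0 |

The last point has $k\Delta=(950+280\sqrt7)/27$. It also has $\omega<\Delta$, so $C/T$ diverges faster than $\chi$, unlike at the fusion point. The other two stable points are particle–hole conjugates, with $k\Delta=5+12z+9z^2$. This number is irrational, because the cubic in Eq. (12) is irreducible by Eisenstein's criterion at 7.

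#### 3. Large impurity spin

We now construct a stable fixed point on almost every bond of the chain. Its shape is a solution on the infinite chain of

$$2d_n^2-d_{n-1}^2-d_{n+1}^2=d_n,\qquad d_{-n}=d_n, \tag{13}$$

with $d_0>0$ and all other $d_n<0$. In terms of $r_n=|d_n|$, Eq. (13) reads

$$r_0=\tfrac14\Big(1+\sqrt{1+16r_1^2}\Big),\qquad r_n=\tfrac14\Big(\sqrt{1+8r_{n-1}^2+8r_{n+1}^2}-1\Big)\quad(n\ge1).$$

The right sides are increasing in the $r$'s. They do not increase the sequence $r_0=0.605$, $r_n=4^{-n}$. Indeed, $(1+\sqrt2)/4<0.605$, and this sequence obeys $2r_n^2+r_n\ge r_{n-1}^2+r_{n+1}^2$ for $n\ge1$. Iteration from zero therefore increases to a positive solution with $r_n\le4^{-n}$ for $n\ge1$. Its first entries are

$$d_0\simeq0.5987,\quad d_1\simeq-0.2431,\quad d_2\simeq-0.0534,\quad d_3\simeq-0.0028 .$$

Put $\varphi=\nabla^T(d^2)$. Equation (13) says that $\nabla\varphi=d$. We define

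$$\alpha=\|\varphi\|^2=\sum_nd_n^3\simeq0.1856,\qquad\beta=\sum_nd_n^2\simeq0.4824 ,$$

where norms are Euclidean.

**Theorem.** *Fix $0<\nu_0<1$. For all sufficiently large $S$ and every bond $m_0$ with $|m_0|\le\nu_0S$, the potential (9) has a nondegenerate local minimum*

$$\phi_m=\frac{Nw_{m_0}}{6\alpha}\,(\varphi_{m-m_0}+\delta_m), \tag{14}$$

*where $\|\delta\|\to0$ as $S\to\infty$, uniformly in $m_0$.*

*Proof.* Below, $c$ and $c'$ are positive constants depending only on $\nu_0$. Sequences on $\mathbb Z$ are understood to be centered at $m_0$.

Set $\phi=(Nw_{m_0}/6\alpha)f$. Then $\mathcal U$ is a positive multiple of

$$\mathcal F(f)=\tfrac14G(f)-\tfrac\alpha3\sum_m\hat w_m(\nabla f)_m^3,\qquad\hat w_m=w_m/w_{m_0}.$$

Since $w_{m_0}\ge cN^2$, the weights $\hat w$ are bounded. They tend to 1 at any fixed distance from $m_0$.

Let $v$ be the restriction of $d^2$ to the bonds of the chain, and let $f^0=\nabla^Tv$. This vector is traceless and tends to $\varphi$ in norm. In the rest of the proof, $a_\ell$ and $\gamma_\ell$ refer to $f^0$.

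*Step 1: $\epsilon=\max_\ell Na_\ell^2/(2\ell+1)$ tends to zero.* We have $a_\ell=\sum_mv_m(\nabla p_\ell)_m$. Equation (6) and the Cauchy–Schwarz inequality give

$$a_\ell^2\le\ell(\ell+1)\sum_m\frac{v_m^2}{w_m}\le\frac{c'\ell(\ell+1)}{N^2}.$$

This handles small $\ell/N$. For $\ell/N$ bounded below it suffices to show that $\max_\ell|a_\ell|\to0$.

Suppose not. Along a subsequence, some $p_\ell$ then converges weakly to a nonzero square summable sequence, and the bounded numbers $\ell(\ell+1)/w_{m_0}$ converge. By Eq. (6), the limit is an eigenvector of $\nabla^T\nabla$ on $\mathbb Z$. That operator has no square summable eigenvector, which is a contradiction.

*Step 2: the $6j$ terms are small.* The orthogonality relation for $6j$ symbols [12] states that

$$R_{\ell\ell'}=\sqrt{(2\ell+1)(2\ell'+1)}\,\rho_{\ell\ell'}/N,\qquad 0\le\ell,\ell'\le2S,$$

is an orthogonal matrix. Put $b_\ell=a_\ell\sqrt{N/(2\ell+1)}$. The matrix $M_{\ell\ell'}=a_\ell\rho_{\ell\ell'}a_{\ell'}=b_\ell R_{\ell\ell'}b_{\ell'}$ then has norm at most $\epsilon$.

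The gradient of $\mathcal F$ at $f^0$ is

$$\|f^0\|^2f^0-Mf^0-\alpha\nabla^T\big[\hat w(\nabla f^0)^2\big].$$

The first and third terms tend to $\alpha\varphi$ and $-\alpha\varphi$, so the gradient tends to zero. The Hessian on a traceless vector $\eta=\sum_\ell\eta_\ell p_\ell$, extended by zero outside the chain, is

$$\mathcal F''(\eta,\eta)=\sum_{\ell\ge1}\gamma_\ell\eta_\ell^2+2\langle\varphi,\eta\rangle^2-2\alpha B(\eta,\eta)+o(1)\|\eta\|^2 , \tag{15}$$

where $B(\eta,\eta')=\sum_nd_n(\nabla\eta)_n(\nabla\eta')_n$.

*Step 3: $\alpha B(\eta,\eta)\le\langle\varphi,\eta\rangle^2$.* Only $d_0$ is positive, so $B\le0$ on the hyperplane $(\nabla\eta)_0=0$. Hence $B$ cannot be positive definite on a two-dimensional space. Also $B(\varphi,\eta)=\langle\varphi,\eta\rangle$, and in particular $B(\varphi,\varphi)=\alpha>0$. It follows that $B\le0$ on the orthogonal complement of $\varphi$. Decomposing $\eta$ along $\varphi$ gives the claim.

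*Step 4: $\gamma_\ell\ge c$ for all $\ell\ge1$.* The largest entry of $f^0$ is at $m=m_0+1$. It exceeds all others by at least $|d_1|-o(1)$. Equation (8) gives

$$\gamma_\ell\ge(d_1^2-o(1))\,[1-\Pi_\ell(m,m)].$$

Let $\xi_n=\langle S,m+n;\ell,-n|S,m\rangle$, so that $\Pi_\ell(m,m)=\xi_0^2$ and $\sum_n\xi_n^2=1$. The coupled state is an eigenvector of $2\vec S\cdot\vec\ell$ with eigenvalue $-\ell(\ell+1)$. The $n=1$ component of this equation is

$$\sqrt{w_m\ell(\ell+1)}\,\xi_0+[\ell(\ell+1)-2m-2]\,\xi_1+\sqrt{w_{m+1}(\ell-1)(\ell+2)}\,\xi_2=0 .$$

Since $1\le\ell<N$ and $w_m\ge cN^2$, we get $|\xi_0|\le c'(|\xi_1|+|\xi_2|)$. Thus $\xi_0^2\le2c'^2(1-\xi_0^2)$, which bounds $1-\xi_0^2$ away from zero.

*Step 5: conclusion.* Steps 3 and 4 show that the Hessian (15) is at least $c\|\eta\|^2$ for large $S$. We have $0\le G(f)\le2\|f\|^4$, and the cubic term is bounded by $c'\|f\|^3$. By polarization, the third derivatives of $\mathcal F$ are bounded on bounded sets, independently of $S$.

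So $\mathcal F$ is uniformly convex on a ball of fixed radius around $f^0$. Its gradient at the center tends to zero. It therefore has a nondegenerate minimum at a distance $o(1)$ from $f^0$. ∎

These minima are distinct, because their largest entries lie on different sites. Since $\nu_0$ is arbitrary, **there are at least $(2-o(1))S_I$ stable fixed points**. At each one, the interaction is attractive in the channel $S_c+m_0$, repulsive in $S_c+m_0+1$, and concentrated near this pair.

Let $\nu=m_0/S$. Substituting Eq. (14) into Eq. (10) gives

$$\Delta\simeq\frac\beta{6\alpha^2}\,\frac{S^5(1-\nu^2)^3}k,\qquad\ln\frac Ng\simeq\frac{\pi^2}{54\alpha^2}\,\frac{S^{10}(1-\nu^2)^4}{k^2}. \tag{16}$$

The two prefactors are about 2.33 and 5.31, and the limit $S_c\to\infty$ is taken first. Different values of $|\nu|$ give different exponents and entropies. The number of universality classes is therefore unbounded.

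## III. Conformal field theory analysis

### A. Boundary operators for arbitrary $S_c$

For $\ell\ge2$, the bilinear $J_{\ell\mu}$ is a spin $\ell$ primary of $SU(2)_k$, because ${\rm tr}\,s_at_{\ell\mu}=0$. Its total dimension is one. Its factor outside the spin sector therefore has dimension $1-\ell(\ell+1)/(k+2)$.

Double fusion with $S$ turns its spin factor into the identity whenever $\ell\le\min(2S,k-2S)$. The fusion point thus has neutral singlet operators of dimension

$$\Delta_\ell=1-\frac{\ell(\ell+1)}{k+2},\qquad2\le\ell\le\min(2S_c,\,2S,\,k-2S). \tag{17}$$

At large $k$ this agrees with statement (ii) of Sec. II B 1.

Particle–hole conjugation multiplies the rank $\ell$ coupling by $(-1)^{\ell+1}$, so it forbids $\ell=2$. The coupling $\ell=3$ is invariant under this conjugation and under time reversal. For half-integer $S_c$ it is also invariant under the axial charge $SU(2)$ of Ref. [1]. None of these symmetries protects the fusion point when $S_c\ge3/2$ and $3\le2S\le k-3$.

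### B. Free electrons with $S_c=3/2$

The towers are now labeled by axial charge $q$ in $SU(2)_2$ and spin $j$ in $SU(2)_{10}$ [1]. We write a spectrum as three lists of spins, for $q=0,\frac12,1$. The embedding $SU(2)_{10}\subset SO(5)_1$ gives the antiperiodic free spectrum

$$\mathsf F=(0,3\,|\,\tfrac32,\tfrac72\,|\,2,5).$$

A bar denotes $q\to1-q$. This is a phase shift of $\pi/2$, which interchanges even and odd NRG iterations.

No tower occurs twice in $\mathsf F$. A boundary state preserving both current algebras thus has one coefficient per tower, and these coefficients are fixed by its spectrum. Identities between spectra are therefore identities between boundary states.

### C. Interacting system

Fusion with spin $\frac12$, spin $1$ and axial charge $\frac12$, respectively, gives

$$\begin{aligned}\mathsf K&=(\tfrac12,\tfrac52,\tfrac72\,|\,1,2,3,4\,|\,\tfrac32,\tfrac52,\tfrac92),\\ \mathsf L&=(1,2,3,4\,|\,\tfrac12,\tfrac32,\tfrac52,\tfrac52,\tfrac72,\tfrac92\,|\,1,2,3,4),\\ \mathsf M&=(\tfrac32,\tfrac72\,|\,0,2,3,5\,|\,\tfrac32,\tfrac72).\end{aligned}$$

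Here $\mathsf K$ is the fixed point of Ref. [1], and $\mathsf M$ is that of Ref. [6]. Direct application of the fusion rule gives

$$\tfrac12\times\mathsf K=\mathsf F+\mathsf L,\qquad\tfrac12\times\mathsf L=\mathsf K+\bar{\mathsf K}+\mathsf M,\qquad\tfrac12\times\mathsf M=\mathsf L, \tag{18}$$

together with the barred relations. This is the $E_6$ diagram familiar from the classification of $SU(2)_{10}$ boundary conditions [14].

Fusion with spin $\frac12$ multiplies $g$ by $2\cos\frac\pi{12}$. Hence

$$g_{\mathsf F}=1,\qquad g_{\mathsf K}=2\cos\tfrac\pi{12},\qquad g_{\mathsf L}=1+\sqrt3,\qquad g_{\mathsf M}=\sqrt2 .$$

The fusion point $Z_S$ for any $S\le5$ follows from $Z_{S+1/2}=\frac12\times Z_S-Z_{S-1/2}$, with $Z_0=\mathsf F$ and $Z_{1/2}=\mathsf K$. The results are in Table II.

### D. Boundary operator spectra and physical properties

Neutral singlets with dimension below one must be primary. Double fusion shows that $\mathsf F$ and $\mathsf K$ have none besides the identity. The points $\mathsf L$ and $\mathsf M$ each have exactly one, with $q=1$, $q_z=0$ and dimension $\frac12$.

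1) *First order transitions.* For $3/2\le S\le7/2$, the fusion point is a sum of two boundary conditions. Correspondingly, Eq. (17) gives $\Delta_3=0$, and this operator distinguishes the two summands. Octupolar exchange splits their ground state energies, and only the lower one survives.

2) *Flow from $\mathsf L$ and $\mathsf M$.* The lists above show that $\mathsf L$ is the fusion of $\mathsf K$ with $q=\frac12$, just as $\mathsf M$ is the fusion of $\mathsf F$ with $q=\frac12$. In both cases the axial charge sector is at a two-channel Kondo fixed point, and the relevant operator is its local field.

This crossover is exactly solvable [15]. Write $SU(2)_2$ in terms of three Majorana fermions. Fusion with $q=\frac12$ reverses the boundary condition of all three. The field is a quadratic perturbation that restores the $z$ component and removes a factor $\sqrt2$ from $g$. What remains is the rotation $e^{\pm i\pi Q^z}$, which is an electron phase shift of $\pm\pi/4$.

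The flow takes place entirely in the axial charge sector, so it commutes with spin fusion. Denoting the phase shift by a subscript,

$$\mathsf M\to\mathsf F_\pm,\qquad\mathsf L\to\mathsf K_\pm . \tag{19}$$

3) *Stable endpoints.* Table II lists the endpoints of flows that pass near the fusion point. Up to a phase shift, each is either a Fermi liquid or the fixed point $\mathsf K$. The latter has entropy $\ln(2\cos\frac\pi{12})$ and $\chi,\ C/T\sim T^{-2/3}$.

**Table II.** Fusion points and their stable endpoints for $S_c=3/2$.

| $S_I$ | fusion point | stable endpoints |
|---|---|---|
| 1/2 | $\mathsf K$ | $\mathsf K$ |
| 1 | $\mathsf L$ | $\mathsf K_\pm$ |
| 3/2 | $\bar{\mathsf K}+\mathsf M$ | $\bar{\mathsf K}$, $\mathsf F_\pm$ |
| 2 | $\mathsf L+\bar{\mathsf F}$ | $\mathsf K_\pm$, $\bar{\mathsf F}$ |
| 5/2 | $\mathsf K+\bar{\mathsf K}$ | $\mathsf K$, $\bar{\mathsf K}$ |
| 3 | $\mathsf F+\mathsf L$ | $\mathsf F$, $\mathsf K_\pm$ |
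| 7/2 | $\mathsf K+\mathsf M$ | $\mathsf K$, $\mathsf F_\pm$ |
| 4 | $\mathsf L$ | $\mathsf K_\pm$ |
| 9/2 | $\bar{\mathsf K}$ | $\bar{\mathsf K}$ |
| 5 | $\bar{\mathsf F}$ | $\bar{\mathsf F}$ |

### E. Comparison with published NRG results

For $S_I=1$, Ref. [5] reports $\chi\sim T^{-2/3}$ and a quadrupolar operator of dimension $\frac12$ at the stable fixed point. It also finds that the spectrum is not a phase shift of the dipolar one. Equation (19) explains all three observations, since the spectrum is a phase shift of $\mathsf K$ rather than of $\mathsf L$.

The levels are those of Table III of Ref. [1], shifted by $\pm q_z/2$. In the units of that table, the lowest are $0,\frac1{24},\frac14,\frac38,\frac12$, with spins $\frac12,1,\frac32,2,\frac12$.

For $S_I=3/2$, Hattori [6, note 27] remarked that the NRG spectrum for dipolar exchange resembles that of $S_I=1/2$ with even and odd iterations interchanged. He left the appropriate fusion unexplained and suggested a first order line separating this point from $\mathsf M$. The identity $Z_{3/2}=\bar{\mathsf K}+\mathsf M$ accounts for both features.

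## IV. Discussion and conclusion

We have identified where the relevant operator noticed by Sengupta and Kim leads, in two regimes. At large $S_c$, the fusion point is multicritical, and the stable fixed points involve multipole currents that do not close into an algebra. We found all of them for $S_I=1$ and $3/2$, and constructed at least $(2-o(1))S_I$ for large $S_I$. At $S_c=3/2$, the fixed point of Kim, Oliveira and Cox is a stable endpoint for every $S_I\le9/2$.

Table II also bears on a disagreement about the range of overscreening for $S_c=3/2$. Reference [1] inferred $S_I<2$ from strong coupling, while Ref. [3] obtained $S_I<5$. Neither criterion determines the endpoint near the fusion point. For $S_I=5/2$ both branches are non-Fermi liquids, whereas $S_I=2$ and $3$ each have a Fermi liquid branch.

Several questions remain open. The expansion requires $k$ to be large compared with the coefficients in Table I and Eq. (16), and we have no exact solution for $S_c\ge2$. We have not determined which branch a particular lattice model selects. Finally, the number of stable points at large $S_c$ is exactly $2S_I$ for $S_I\le3/2$, but for larger spins we have proved only a lower bound.
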